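# A bad colouring yields a scale: a short proof of the Garti–Shelah polarized partition theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Garti and Shelah proved that the strong polarized relation $\binom{\lambda}{\mu}\to\binom{\lambda}{\mu}_\theta$ holds at a singular cardinal $\mu$, given local instances of GCH, whenever $\lambda$ differs from three true cofinalities. Their proof uses three nested rounds of coding, bounding and thinning. We replace these rounds by one observation: in a counterexample, the rows of a submatrix with as few distinct rows as possible contain a scale of length $\lambda$. The proof uses only the pigeonhole principle. It does not assume that any true cofinality exists.

## 1. Introduction

The relation $\binom{\lambda}{\mu}\to\binom{\lambda}{\mu}_\theta$ says that every colouring $c:\lambda\times\mu\to\theta$ is constant on some $A\times B$ with $|A|=\lambda$ and $|B|=\mu$. Call $c$ *bad* if there is no such rectangle.

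Let $\kappa$ be an infinite regular cardinal, let $u\subseteq\kappa$ be unbounded, and let $\sigma_\varepsilon$ ($\varepsilon\in u$) be infinite cardinals. For $f,g\in\prod_{\varepsilon\in u}\sigma_\varepsilon$, write $f<^*g$ if $f(\varepsilon)<g(\varepsilon)$ for all sufficiently large $\varepsilon\in u$. A *scale* is a $<^*$-increasing sequence in the product, of regular length, such that every member of the product is $<^*$ some term. If a scale exists, its length is the *true cofinality*, tcf, of the product.

The following is the main theorem of [5].

**Theorem 1 (Garti–Shelah).** *Let $\mu$ be a singular strong limit cardinal of cofinality $\kappa$, let $\theta<\kappa$, and let $\lambda$ be regular with $\mu<\lambda\le 2^\mu$. Let $\langle\mu_\varepsilon:\varepsilon<\kappa\rangle$ be an increasing sequence of regular cardinals with supremum $\mu$ such that*
$$2^{<\mu_\varepsilon}=\mu_\varepsilon,\qquad 2^{\mu_\varepsilon}=\mu_\varepsilon^+,\qquad 2^{\mu_\varepsilon^+}=\mu_\varepsilon^{++}\qquad(\varepsilon<\kappa).$$
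*Suppose that $\Upsilon_\ell=\operatorname{tcf}\big(\prod_{\varepsilon<\kappa}\mu_\varepsilon^{+\ell},<^*\big)$ exists for $\ell=0,1,2$, and that $\lambda\notin\{\Upsilon_0,\Upsilon_1,\Upsilon_2\}$. Then $\binom{\lambda}{\mu}\to\binom{\lambda}{\mu}_\theta$.*

In [5] the conclusion is displayed for two colours and the proof treats $\theta$ colours. We prove the version with $\theta$ colours. Garti and Shelah combine Theorem 1 with known forcing constructions to obtain the consistency of $\binom{\mu^+}{\mu}\to\binom{\mu^+}{\mu}_2$ at small singular cardinals such as $\aleph_\omega$. That deduction is unchanged here.

### Previous work

The relation $\binom{\mu^+}{\mu}\to\binom{\mu^+}{\mu}_2$ fails if $2^\mu=\mu^+$, by Erdős, Hajnal and Rado [1]. Garti and Shelah proved its consistency first for a limit of measurable cardinals [3], then for a limit of inaccessible or strong limit cardinals [4], and finally through Theorem 1.

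Related results do not give Theorem 1. Shelah [9] and Garti and Villaveces [7] assume only that $\mu$ is singular strong limit and $2^\mu>\mu^+$, but the large side of their rectangle has order type below $\mu^+$. The small ultrafilter bases of Garti, Gitik and Shelah [6] yield the relation for regular $\lambda$ above the size of a base, which excludes $\lambda=\mu^+$. The recent account in [8] still refers to [3] and [5] for the strong relation, and I know of no other proof of Theorem 1.

### What is new

We prove the following statement, whose hypotheses do not mention true cofinalities.

**Theorem 2.** *Let $\mu$ be a singular strong limit cardinal of cofinality $\kappa$, let $\theta<\kappa$, and let $\lambda>\mu$ be regular. Let $\langle\mu_\varepsilon:\varepsilon<\kappa\rangle$ be an increasing sequence of infinite cardinals with supremum $\mu$ such that*
$$2^{<\mu_\varepsilon}=\mu_\varepsilon\quad\text{and}\quad 2^{\mu_\varepsilon^+}=\mu_\varepsilon^{++}\qquad(\varepsilon<\kappa).\tag{H}$$
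*If there is a bad colouring $c:\lambda\times\mu\to\theta$, then for some $\ell\le2$ and some unbounded $u\subseteq\kappa$, the product $\prod_{\varepsilon\in u}\mu_\varepsilon^{+\ell}$ has a scale of length $\lambda$.*

The proof in [5] enumerates the sets $\mathcal P(\mu_\varepsilon^+)$ and codes each row of $c$ by $\theta$ functions, one for each colour class. It takes their suprema, finds an upper bound using $\Upsilon_2$, thins out the rows, and re-enumerates the sets below the bound. It then repeats the process with $\Upsilon_1$ and with $\Upsilon_0$, each round depending on the one before.

Our argument runs in the opposite direction. It numbers the rows once and shows that the resulting functions contain a scale. It needs no colour classes, suprema or re-enumerations, and no lemma on bounding families of functions. The cardinals $\Upsilon_\ell$ appear only when we finally compare the lengths of two scales.

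Two ingredients come from Garti and Shelah [4, 5]: viewing rows as members of a product of cardinals, and the pigeonhole argument in Step 1 below, which is the last part of their proof. The new part is Step 2, which replaces all three rounds.

## 2. The proof

**Proof of Theorem 2.** Discarding an initial segment of the sequence, assume $\mu_0>\kappa$. Note that $2^\kappa<\mu<\lambda$.

Regard the bad colouring $c$ as a matrix with $\lambda$ rows and $\mu$ columns. For $A\subseteq\lambda$, let $r_\varepsilon(A)$ be the number of distinct rows of the submatrix $A\times\mu_\varepsilon^+$. Thus
$$r_\varepsilon(A)=\big|\{c(\alpha,\cdot)\restriction\mu_\varepsilon^+:\alpha\in A\}\big|\le\theta^{\mu_\varepsilon^+}\le\mu_\varepsilon^{++}.$$

**Step 1. If $|A|=\lambda$, then $r_\varepsilon(A)\ge\mu_\varepsilon$ for all sufficiently large $\varepsilon$.**

Suppose that $r_\varepsilon(A)<\mu_\varepsilon$ for all $\varepsilon$ in an unbounded set $w$. For $\varepsilon\in w$, the submatrix $A\times\mu_\varepsilon^+$ has at most $\theta^{r_\varepsilon(A)}\le2^{<\mu_\varepsilon}=\mu_\varepsilon$ distinct columns. So some $B_\varepsilon\subseteq\mu_\varepsilon^+$ of size $\mu_\varepsilon^+$ indexes identical columns. In other words, each row $\alpha\in A$ has a constant colour $p_\alpha(\varepsilon)$ on $B_\varepsilon$.

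Since $\theta^\kappa\le 2^\kappa<\lambda$, there are $\lambda$ many $\alpha\in A$ with the same function $p_\alpha=p$. Since $\theta<\kappa$, this $p$ is constant on an unbounded $v\subseteq w$. These $\lambda$ rows and the $\mu$ columns in $\bigcup_{\varepsilon\in v}B_\varepsilon$ form a monochromatic rectangle, a contradiction.

**Step 2. A submatrix with fewest distinct rows gives a scale.**

By Step 1, if $|A|=\lambda$ then $r_\varepsilon(A)\in\{\mu_\varepsilon,\mu_\varepsilon^+,\mu_\varepsilon^{++}\}$ for all large $\varepsilon$. Take the least $\ell\le 2$ such that, for some $A\subseteq\lambda$ of size $\lambda$, the set
$$u=\{\varepsilon<\kappa:r_\varepsilon(A)=\mu_\varepsilon^{+\ell}\}$$
is unbounded. Fix such an $A$. For each $\varepsilon\in u$, number the distinct rows of $A\times\mu_\varepsilon^+$ by the ordinals below $\mu_\varepsilon^{+\ell}$, and let $f_\alpha(\varepsilon)$ be the number given to row $\alpha$. Thus $f_\alpha\in P:=\prod_{\varepsilon\in u}\mu_\varepsilon^{+\ell}$ for $\alpha\in A$. We claim:
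$$\text{for every } g\in P,\quad g<^*f_\alpha\ \text{ for all but fewer than }\lambda\text{ many }\alpha\in A.\tag{$*$}$$

Indeed, if $g<^*f_\alpha$ fails, then for some unbounded $v\subseteq u$ the index $\alpha$ belongs to
$$A_v=\{\beta\in A: f_\beta(\varepsilon)\le g(\varepsilon)\text{ for all }\varepsilon\in v\}.$$
For $\varepsilon\in v$ we have $r_\varepsilon(A_v)\le|g(\varepsilon)+1|<\mu_\varepsilon^{+\ell}$. So $|A_v|<\lambda$, by Step 1 and the minimality of $\ell$. There are only $2^\kappa<\lambda$ sets $v$, and $\lambda$ is regular. This proves $(*)$.

By $(*)$ and the regularity of $\lambda$, we can recursively choose $\alpha_\xi\in A$ for $\xi<\lambda$ so that $f_{\alpha_\eta}<^*f_{\alpha_\xi}$ for all $\eta<\xi$. The $\alpha_\xi$ are distinct, so by $(*)$ every $g\in P$ is $<^*$ some $f_{\alpha_\xi}$. Hence $\langle f_{\alpha_\xi}:\xi<\lambda\rangle$ is a scale. ∎

To deduce Theorem 1 we need only that true cofinality is well defined and passes to subproducts:

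> **(U)** If a product has a scale of length $\rho$, and its subproduct over an unbounded set has a scale of length $\rho'$, then $\rho=\rho'$.

To see this, restrict the first scale to the unbounded set, obtaining two scales in one product. If their lengths differed, then by regularity a single term of the longer would be above every term of the shorter. The shorter would then not be a scale.

**Proof of Theorem 1.** If there were a bad colouring, Theorem 2 and (U) would give $\lambda=\Upsilon_\ell$ for some $\ell\le2$. ∎

## 3. Two by-products

Nothing in this section is needed for Theorem 1. The first result uses the fact that Theorem 2 applies to every cofinal subsequence of the $\mu_\varepsilon$.

**Corollary 3.** *Let $\mu$ be a singular strong limit cardinal of cofinality $\kappa$ with a cofinal sequence satisfying* (H). *Then, for all regular $\lambda>\mu$ with at most three exceptions, $\binom{\lambda}{\mu}\to\binom{\lambda}{\mu}_\theta$ holds for every $\theta<\kappa$.*

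**Proof.** Suppose that $\lambda_1,\dots,\lambda_4$ are distinct exceptions. Put $u_0=\kappa$. For $i=1,\dots,4$, apply Theorem 2 to $\lambda_i$ and the sequence $\langle\mu_\varepsilon:\varepsilon\in u_{i-1}\rangle$. This gives an unbounded $u_i\subseteq u_{i-1}$ and $\ell_i\le2$ such that $\prod_{\varepsilon\in u_i}\mu_\varepsilon^{+\ell_i}$ has a scale of length $\lambda_i$. There are $i<j$ with $\ell_i=\ell_j$. Then (U) gives $\lambda_i=\lambda_j$, a contradiction. ∎

For example, this applies to $\mu=\aleph_\omega$ whenever GCH holds below $\aleph_\omega$, whatever the value of $2^{\aleph_\omega}$. One could also reach Theorem 2 and Corollary 3 by the method of [5], after using pcf theory to pass to a subsequence on which the three true cofinalities exist. The proof above needs no such preparation.

Second, when the cofinality is uncountable, the minimal choice in Step 2 has an analogue that needs no instance of GCH. Garti and Shelah remark in [4], for limits of inaccessibles, that their local GCH assumption can be relaxed. They also note that their argument breaks down if $2^{\mu_\varepsilon}=\mu_\varepsilon^{+\zeta(\varepsilon)}$ with $\zeta(\varepsilon)$ tending to $\mu$. The next result has no restriction of this kind. It uses the well-foundedness of $<^*$, as in Galvin and Hajnal [2].

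**Theorem 4.** *Let $\mu$ be a singular strong limit cardinal of cofinality $\kappa>\omega$, let $\theta<\kappa$, and let $\lambda>\mu$ be regular. Let $\langle\mu_\varepsilon:\varepsilon<\kappa\rangle$ be any increasing sequence of cardinals above $\kappa$ with supremum $\mu$, and put $\chi_\varepsilon=(2^{<\mu_\varepsilon})^+$.*

*If there is a bad colouring $c:\lambda\times\mu\to\theta$, then there are cardinals $\sigma_\varepsilon\in[\mu_\varepsilon,2^{\chi_\varepsilon}]$ and a sequence of length $\lambda$ in $\prod_{\varepsilon<\kappa}\sigma_\varepsilon$, no $\lambda$ of whose terms have a common $<^*$-upper bound. In particular, if this product has a true cofinality, it is $\lambda$.*

**Proof.** Since $\mu$ is strong limit, $\chi_\varepsilon<\mu$. Let $r_\varepsilon(A)\le 2^{\chi_\varepsilon}$ now count the distinct rows of $A\times\chi_\varepsilon$. Step 1 holds as before, because a submatrix with fewer than $\mu_\varepsilon$ distinct rows has at most $2^{<\mu_\varepsilon}<\chi_\varepsilon$ distinct columns.

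As $\kappa$ is regular and uncountable, an infinite $<^*$-decreasing sequence of ordinal-valued functions would be strictly decreasing at some single coordinate. So $<^*$ is well-founded. Choose $A$ of size $\lambda$ for which $\varepsilon\mapsto r_\varepsilon(A)$ is $<^*$-minimal. Put $\sigma_\varepsilon=\max\{r_\varepsilon(A),\mu_\varepsilon\}$. By Step 1, $\sigma_\varepsilon=r_\varepsilon(A)$ for all large $\varepsilon$. Number the distinct rows of $A\times\chi_\varepsilon$ by ordinals below $\sigma_\varepsilon$, obtaining $f_\alpha\in\prod_{\varepsilon<\kappa}\sigma_\varepsilon$ for $\alpha\in A$.

Suppose that some $g$ in this product satisfies $f_\alpha<^*g$ for $\lambda$ many $\alpha$. Then for a set $A'$ of $\lambda$ many $\alpha$, the inequality holds from the same coordinate on. Hence $r_\varepsilon(A')\le|g(\varepsilon)|<r_\varepsilon(A)$ for all large $\varepsilon$, contradicting minimality.

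Finally, a scale longer than $\lambda$ would have a term above all the $f_\alpha$, and a scale shorter than $\lambda$ would have a term above $\lambda$ of them. So any scale in this product has length $\lambda$. ∎
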